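\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\df}{def}

\title{On sets defining many non-ordinary solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cS$ be a large set of $n$ points in real four-dimensional space, no four coplanar. We prove that, with $\varepsilon n^4$ exceptions, every quadruple of $\cS$ whose solid contains a fifth point of $\cS$ lies in one of a bounded number of solids or quintic curves of arithmetic genus one. Thus, if $\cS$ spans at most $(1-\delta)\binom n4$ ordinary solids, then $(\delta^{1/3}-o(1))n$ of its points lie in a solid or on such a curve. We determine the best proportion for every $\delta$, and prove the same results in every fixed dimension $d\geq4$.
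\end{abstract}

\maketitle

\section{Introduction}

Green and Tao \cite{GT} showed that a planar set with few ordinary lines is close to a cubic curve, and Ball \cite{Ball} obtained a three-dimensional analogue. We say that a set $\cS$ of $n$ points of $\PP^d(\RR)$ is in {\em general position} if any $d$ of them span a hyperplane. Such a hyperplane is {\em ordinary} if it contains no further point of $\cS$.

Ball and Jimenez \cite{BJ} proved that if $d=4$ and there are fewer than $Kn^3$ ordinary solids, where $K=o(n^{1/7})$, then all but $O(K)$ points lie in a solid or on five linearly independent quadrics. They conjectured that $K=o(n)$ suffices, in all dimensions $d\geq4$. Lin and Swanepoel \cite{LS} reached $K=O_d(n^{1/8})$ for all $d\geq 4$ and identified the sets as cosets on curves of degree $d+1$.

There are about $\frac1{24}n^4$ quadruples, so the question makes sense for every $K<\frac1{24}n$. In this article we will treat all $K\leq(\frac1{24}-\varepsilon)n$. By a {\em genus one curve} we mean an irreducible real curve of degree $d+1$ and arithmetic genus one which spans $\PP^d$. It is an elliptic normal curve or a singular rational curve, and it lies on $\binom d2-1$ linearly independent quadrics.

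We will prove that, for fixed $d\geq4$, almost all of the $d$-subsets which span non-ordinary hyperplanes are accounted for by a bounded number of hyperplanes and genus one curves (Theorem~\ref{full}). This determines asymptotically the least number of ordinary hyperplanes when no hyperplane or genus one curve contains more than $xn$ points, for every $x$ (Theorem~\ref{sharp}). It also proves the conjecture of Ball and Jimenez in each fixed dimension, with the best constant (Theorem~\ref{few}).

The closest result in this range is due to Makhul and Swanepoel \cite{MS}. Following Elekes and Szab\'o \cite{ES} and Raz, Sharir and de Zeeuw \cite{RSZ}, they assume that the points lie on a curve of bounded degree, and they determine the curve. Our main task is to produce a curve. In the plane the corresponding task is a conjecture of Elekes and Szab\'o \cite{ES}, and planar sets with boundedly many points on a line are studied in the recent preprint \cite{Pre}. We do not use that preprint, and we make no claim about how far the methods overlap.

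The proof runs as follows. Suppose that there are many non-ordinary solids and no curve. Sections 4 to 6 show that large parts of the set are then projectively rigid. Applied to pieces of bounded size, this puts a positive proportion of the set over a fixed number field. Section 7 shows that such a set has four coplanar points.

Several ideas are borrowed. Dense pieces of bounded size were found by cell decomposition in \cite{Sol}, and deformations of dense configurations were studied in \cite{DGOS}. That lines meet less often in four dimensions than in three is the theme of \cite{GZ}. Section 6 uses the determinant method of \cite{BP} and a doubling argument familiar from locally decodable codes \cite{DS}. Lemma~\ref{cluster} contains a case of the stability of Young's inequality, for which see \cite{CC}.

\section{Examples}

For $0<x\leq1$ put
$$
\Phi_d(x)=\lfloor 1/x\rfloor x^d+(1-\lfloor 1/x\rfloor x)^d .
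$$
By convexity, this is the maximum of $\sum x_i^d$ subject to $0\leq x_i\leq x$ and $\sum x_i\leq1$. In particular $\Phi_d(x)\leq x^{d-1}$.

Take $\lfloor 1/x\rfloor$ hyperplanes with $\lfloor xn\rfloor$ generic points in each, and put the remaining points generically in one more hyperplane. Every $d$-subset which is not contained in one of these hyperplanes spans an ordinary hyperplane. So there are $(1-\Phi_d(x)+o(1))\binom nd$ ordinary hyperplanes.

Similarly, $n-m$ generic points of a hyperplane and $m=o(n)$ generic points outside it span $(1+o(1))mn^{d-1}/(d-1)!$ ordinary hyperplanes.

Curves cannot be left out, since a subgroup of order $n$ of an elliptic normal curve spans only $O(n^{d-1})$ ordinary hyperplanes \cite{BJ,LS}.

\section{The hypergraph associated with a set of solids}

We will use the following theorems.

\begin{itemize}
\item[(ST)] \cite{ST,Toth,Zahl} In real or complex projective space, $m$ points and $n$ lines have $O(m^{2/3}n^{2/3}+m+n)$ incidences. Hence, for $r\geq2$, there are $O(n^2/r^3+n/r)$ points on at least $r$ of the lines, and these points have $O(n^2/r^2+n\log n)$ incidences. The same holds with points and lines exchanged.
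\item[(GK)] \cite{GK} A set of at most $M$ lines of $\RR^3$, at most $\sqrt M$ in any plane or regulus, has $O(M^{3/2})$ intersection points. Given $N$ points of $\RR^4$, possibly repeated, and $D\geq1$, there is a hypersurface of degree at most $D$ whose complement is a union of $O(D^4)$ disjoint open cells, each containing $O(N/D^4)$ of the points.
\item[(Ch)] \cite{Ch} There is a constant $\rho>1$ such that, given $n$ hyperplanes of $\RR^4$, there are successively finer subdivisions of $\RR^4$ into possibly unbounded simplices, the $j$-th having $O(\rho^{4j})$ simplices, the interior of each of which meets at most $n/\rho^j$ of the hyperplanes.
\item[(RSZ)] \cite[Section 6]{RSZ} Three sets of at most $n$ points, on three irreducible complex plane curves of bounded degree, not necessarily distinct, form $O(n^{11/6})$ collinear triples of distinct points, unless the union of the curves is a line or a cubic.
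\item[(MS)] \cite[Theorem 1.5]{MS} Let $d\geq3$. If $n$ points of an irreducible real curve of bounded degree spanning $\PP^d$ span at least $Cn^{d-2/7}$ hyperplanes containing exactly $d+1$ of them, where $C$ is a large constant, then it is a genus one curve.
\end{itemize}

A {\em configuration of size $k$} consists of five disjoint {\em classes} $A_0,\ldots,A_4$, each of at most $k$ points of $\PP^4(\RR)$, and a set $E\subseteq A_0\times\cdots\times A_4$ of {\em edges}. The points are called {\em vertices}. We require that no four vertices are coplanar, that each edge lies in a solid, and that different edges lie in different solids. Configurations in $\PP^d(\RR)$ are defined in the same way, with $d+1$ classes whose union is in general position. Unless we say otherwise, $d=4$.

Any $j\leq4$ vertices lie in at most $k^{4-j}$ edges. A {\em face} is a set of three vertices of an edge, and $\partial E$ is the set of faces. The Loomis--Whitney inequality gives
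\begin{equation}\label{LW}
|E|\leq|\partial E|^{4/3}.
\end{equation}

We will work with sequences of configurations with $k\to\infty$. All asymptotic statements are taken along a fixed non-principal ultrafilter. Let $L$ be either $2$ or $\log k$; where $L$ is not specified, both choices are allowed. We write $X\lesssim Y$ if $X\leq L^CY$ for some constant $C$, and $X\ll Y$ if $Y\lesssim X$ fails. A set of edges is {\em dense} if it has $\gtrsim k^d$ elements, and {\em negligible} otherwise. An estimate which holds for every sequence of auxiliary objects holds uniformly, since we can take the worst object for each $k$.

To {\em shrink} a dense set is to replace it by a dense subset. After each shrinking we may assume, by repeatedly deleting edges, that any $j$ vertices which lie in an edge lie in $\gtrsim k^{d-j}$ edges. Then any $\gtrsim k^j$ such $j$-sets lie in a dense set of edges. We will do this without comment.

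\begin{lemma}\label{indep}
Let $I,J$ be disjoint sets of classes with $|I|+|J|\leq4$. If a function on a dense set of edges is determined by the vertices in $I$, and also by those in $J$, then it is constant on a dense subset.
\end{lemma}

\begin{proof}
Let there be $\delta k^4$ edges. The values taken on fewer than $\frac12\delta k^{|I|}$ of the $I$-tuples account for at most half of the edges, and there are at most $2/\delta$ other values.
\end{proof}

A dense set is {\em connected} if each of its vertices is in $\gtrsim k^3$ of its edges and, for every partition into two dense sets, $\gtrsim k^5$ pairs of edges from different sides share a face.

\begin{lemma}\label{conn}
Every dense set has a connected subset.
\end{lemma}

\begin{proof}
Choose a subset $E$ maximising $|E|/|\partial E|^{7/6}$. It is dense by \eqref{LW}. By maximality each face is in at least $|E|/|\partial E|\gtrsim k$ edges, so each vertex is in $\gtrsim k^3$ edges.

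Suppose that a partition into dense sets has $\ll k^5$ pairs as above. At each face delete the edges of the side which is in the minority there. By the Cauchy--Schwarz inequality a negligible set is deleted. The two sides now use disjoint proportions $x_1,x_2\gtrsim1$ of $\partial E$. Maximality gives $1-x_1^{7/6}-x_2^{7/6}\ll1$, which is impossible.
\end{proof}

\begin{lemma}\label{face}
Let the vertices of a configuration be placed in $\PP^r(\RR)$, no four coplanar, with each edge spanning a solid. For any hyperplane $W$, only $O(k^{27/7})$ edges have a face in $W$ without being contained in $W$.
\end{lemma}

\begin{proof}
Such an edge has vertices $p,a,b\in W$ and $s,t\notin W$. The point $z=st\cap W$ lies in the plane $pab$. Different pairs $s,t$ give different points $z$, so we have a set $Z$ of $O(k^2)$ points.

Fix $p$ and project from it. There are $O(k^2/\mu)$ points which are the image of between $\mu$ and $2\mu$ points of $Z$. By (ST), applied to these points and the lines $ab$, they account for $O(\mu^{1/3}k^{8/3}+\mu k^2)$ edges. Summing over $p$ and over dyadic $\mu\leq k^{4/7}$ gives $O(k^{27/7})$.

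The lines with more than $k^{4/7}$ points of $Z$ have $O(k^{20/7})$ incidences with $Z$. Each contains at most two vertices $p$, and each pair $(p,z)$ belongs to at most $k$ edges.
\end{proof}

A configuration is {\em thin} if every solid containing a face contains at most $k^{0.9}$ vertices. Two solids share at most three vertices, so only $O(k^{0.1})$ solids contain more than $k^{0.9}$. By Lemma~\ref{face}, deleting $O(k^{3.96})$ edges makes any configuration thin.

A family of sets of vertices is a family of {\em blocks} if the intersection of any two lies in a solid, apart from at most $100$ points. The genus one curves give such a family.

So does any family in which no two sets share a {\em frame}, that is, six points any five of which are independent. Indeed, a spanning set with no frame lies in the five coordinate solids of any basis it contains. At most one of these solids contains $25$ of its points, since otherwise we could greedily choose a frame with three points in each of two solids.

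When we {\em assign} edges to blocks, each edge goes to at most one block, which must contain it.

\begin{lemma}\label{level}
The blocks which receive between $k^{3.95}$ and $\lambda k^4$ edges receive $O(\lambda^{1/4}k^4)$ edges in total.
\end{lemma}

\begin{proof}
There are at most $k^{0.05}$ such blocks. By Lemma~\ref{face}, each has $O(k^{3.91})$ edges with a face in another of them. The remaining edges of different blocks have different faces. If the $i$-th block receives $x_ik^4$ edges, then \eqref{LW} gives $\sum x_i^{3/4}=O(1)$.
\end{proof}

A {\em hierarchy} with constant $C$, for a configuration of size $n$, consists of a partition of the edges for each {\em level} $k\leq n$. At level $k$ there are at most $C(n/k)^4$ {\em parts}, each a configuration of size $k$, and lower levels refine higher ones.

\begin{lemma}\label{cut}
Every configuration has a hierarchy with an absolute constant.
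\end{lemma}

\begin{proof}
Dualise, so that vertices become hyperplanes and edges become distinct points, and apply (Ch) in a generic affine chart. For each edge choose nested closed simplices containing its point, and group the edges by simplex. If the point is a vertex of its simplex, make the edge a part on its own from then on. Otherwise, a hyperplane through the point meets the interior of the simplex or contains one of its one-dimensional faces. There are $O(1)$ hyperplanes of the second kind, since no four contain a line. At bounded levels use single edges.
\end{proof}

\begin{lemma}\label{up}
For all $C,\varepsilon>0$ there are $k_0,\lambda>0$ with the following property. Take a configuration of size $n$ with a hierarchy of constant $C$, and let $k_0\leq k\leq n$. Suppose that $\varepsilon n^4$ edges are assigned to blocks, and that from each part of level $k$ each block receives either no edges or at least $k^{3.98}$. Then some block contains $\lambda n^4$ edges.
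\end{lemma}

\begin{proof}
Put $k_1=k$ and $k_{j+1}=\min(n,\lfloor k_j^{1.005}\rfloor)$. In each part of level $k_{j+1}$, for $j=1,2,\ldots$ in turn, cancel the assignments to blocks which receive fewer than $k_{j+1}^{3.98}$ of its edges. Since $k_j^{3.98}\geq k_{j+1}^{3.95}$, Lemma~\ref{level} shows that $O(Ck_{j+1}^{-0.005}n^4)$ assignments are cancelled. The total is less than $\frac12\varepsilon n^4$ if $k_0$ is large. Finally apply Lemma~\ref{level} to the whole configuration, with $\lambda$ small.
\end{proof}

A configuration of size $k$ is {\em wild} if no genus one curve contains $k^{3.98}$ edges. Assigning edges to curves greedily and applying Lemma~\ref{up}, we obtain the following.

\begin{lemma}\label{wild}
Suppose that each genus one curve contains $o(n^4)$ edges, and that we have hierarchies with a fixed constant. For every $\varepsilon>0$ and every sufficiently large level $k$, we can make all parts of level $k$ wild by deleting $\varepsilon n^4$ edges. In the same way we can make the whole configuration wild.
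\end{lemma}

\section{Lines and quadrics}

In this section we find conditions which force a genus one curve. Curves may be complex and reducible.

\begin{lemma}\label{cone}
Let $X,Y$ be sets of at most $k$ points and let $R\subseteq X\times Y$ consist of $\gtrsim k^2$ pairs of distinct points. Suppose that the points paired with each $x$ project from $x$ into a curve of degree at most $D\lesssim1$, and that any plane containing a pair of $R$ contains at most $k^{0.9}$ points of $Y$. Then $\gtrsim k$ points of $Y$ lie on a curve of degree at most $D^2$.
\end{lemma}

\begin{proof}
Two points $x,x'$ have $\gtrsim k$ common partners, which lie on two cones of degree at most $D$. A common component of the cones has two vertices, so it is a plane and contains few of these partners. Apply B\'ezout's theorem to the other components.
\end{proof}

Let $A,B$ be disjoint sets of at most $k$ points of $\PP^3(\RR)$ or $\PP^4(\RR)$, with no three points of $A\cup B$ collinear. Let $\mathcal M$ be a set of $\lesssim k^2$ lines, none of the form $ab$ with $a\in A$ and $b\in B$. Each line of $\mathcal M$ has a marked point, taken from a set of at most $k$ points. A {\em line system} is a set of $N\gtrsim k^3$ pairs $(ab,m)$ with $m\in\mathcal M$, called {\em crossings}, such that
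\begin{itemize}
\item the two lines meet in a point other than $a$, $b$ and the marked point of $m$;
\item different crossings span different planes;
\item each line $ab$ is in at most $k$ crossings.
\end{itemize}
A {\em claw} consists of three lines $ab$ and $\gtrsim k$ lines of $\mathcal M$ which cross all three. By convexity, any $O(k)$ lines with $\gtrsim k^2$ crossings contain a claw.

\begin{lemma}\label{claw}
A line system contains a claw in each of the following cases.
\begin{enumerate}
\item[(i)] The crossings can be partitioned into pieces, the $i$-th using $M_i$ lines, with $\sum M_i\lesssim k^2$ and $\sum M_i^{3/2}\leq cN$, where $c>0$ is a small absolute constant.
\item[(ii)] $A\cup B$ lies on a curve of degree $D\lesssim1$.
\item[(iii)] The system is in $\PP^4(\RR)$, no solid contains $\gtrsim k^3$ crossings, and each plane through a line $ab$ of the system contains at most $k^{0.9}$ points of $A\cup B$.
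\end{enumerate}
\end{lemma}

\begin{proof}
(i) Project generically to $\PP^3$, if necessary, and dualise. Different crossings now occur at different points. From the $i$-th piece repeatedly remove the lines of a plane or regulus which contains more than $\sqrt{M_i}$ of the remaining lines. There are at most $\sqrt{M_i}$ steps, and a line which remains meets the removed surface at most twice. By (GK), all but $O(M_i^{3/2})$ crossings are therefore between lines removed at the same step.

Hence in one of the removed sets the lines have on average $\gtrsim k$ crossings with each other. Before dualising, these lines are concurrent or lie on a smooth quadric. Each point of $A$, and each marked point, is on at most two of those which take part in such crossings. So there are $O(k)$ of them, and they contain a claw.

(ii) Again we work in $\PP^3$. Let $\sigma\lesssim1$ be large. Cover $A$ by $O(k/\sigma)+D^{O(1)}$ disjoint real arcs or points of the curve, each lying in one component and containing at most $\sigma$ points of $A$. Do the same for $B$, and group the lines $ab$ according to their pair of arcs.

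Fix $m\in\mathcal M$. A plane through $m$ contains at most one line crossing $m$, so the components coplanar with $m$ account for at most $D$ crossings. Cut the other arcs where they meet $m$. Projection from $m$ sends them to intervals in the pencil of planes through $m$, and each plane lies in at most $2D$ intervals. Thus $O(Dk/\sigma)$ pairs of intervals meet, and the lines crossing $m$ belong to $O(Dk/\sigma)$ groups.

For $\sigma$ large, there are therefore at least $N/2$ ways to choose $m$ and three lines of one group which cross it. There are only $\lesssim k^2$ triples in groups, so we have a claw.

(iii) Partition the points of the crossings using (GK), with $D\lesssim1$ large. Let $M$ be the number of lines. Suppose that half of the crossings occur in cells. Each line meets at most $D+1$ cells, so a quarter of the crossings occur in cells met by $O(M/D^3)$ lines. For these cells $\sum M_i^{3/2}=O(M^{3/2}D^{-1/2})$, and (i) applies.

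Otherwise $\gtrsim k^3$ crossings occur on an irreducible hypersurface $Z$ of degree at most $D$. Suppose that $\gtrsim k^3$ of them involve a line not contained in $Z$. Such a line meets $Z$ at most $D$ times, so $\gtrsim k^3$ crossings occur at points on $\gtrsim k$ lines. By (ST) there are $\lesssim k$ such points. At one of them there are $\gtrsim k^2$ crossings, between $O(k)$ lines, which gives a claw.

We may therefore assume that all the lines are in $Z$, which is then not a solid. The points at which $Z$ is a cone lie on a line, and we may discard the crossings with $a$ or $b$ on this line. For any other $a$, the lines of $Z$ through $a$ form a cone of dimension at most two, defined by equations of degree at most $D$. They project from $a$ into a curve of degree $D^{O(1)}$. By Lemma~\ref{cone} we can restrict $B$ to a curve of degree $\lesssim1$, keeping $\gtrsim k^3$ crossings. Do the same for $A$ and apply (ii).
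\end{proof}

\begin{lemma}\label{onecurve}
If each class of a dense configuration in $\PP^d(\RR)$, $d\geq4$, lies on a curve of bounded degree, then a genus one curve contains a dense set of edges.
\end{lemma}

\begin{proof}
Shrink so that $A_i$ lies on an irreducible curve $\gamma_i$. By general position, $\gamma_i$ spans at least a hyperplane and has degree at least $d-1$. No hyperplane contains $d-1$ classes, as we see by projecting from vertices in $d-4$ of them and using Lemma~\ref{face}.

Choose three classes and let $\Gamma$ be the union of their curves. Project to the plane from $d-2$ centres, one on each of the other curves. By (RSZ), the image of $\Gamma$ lies on a cubic for $\gtrsim k^{d-2}$ choices of the centres among the vertices. This is a constructible condition of bounded complexity, so it holds for generic centres. Let $H$ be a generic hyperplane through generic centres. It is a generic hyperplane of $\PP^d$.

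We claim that the centres and any two further points of $H\cap\Gamma$ are independent. If not, take a minimal dependent subset and write its relation as $y=\sum_{i=1}^jc_ix_i$, where $2\leq j\leq d-1$. Since $H$ is generic and the $x_i$ are independent, $(x_1,\ldots,x_j)$ is a generic point of the product of their curves. Their span contains none of our curves, so $y$ is an algebraic function of them.

Differentiating shows that the vector space $T=\langle x_1,\ldots,x_j,y'\rangle$ contains every tangent vector $x_i'$. We have $x_1'\notin\langle x_1,\ldots,x_j\rangle$, since otherwise the curve of $x_1$ would lie in this span. So $T=\langle x_1,\ldots,x_j,x_1'\rangle$. The projection of the curve of $x_2$ from $\langle x_1,x_1',x_3,\ldots,x_j\rangle$ has zero derivative, so this curve lies in $T$. Hence $j=d-1$, and $T$ is the fixed hyperplane spanned by this curve. It contains $d-1$ classes, a contradiction.

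The points of $H\cap\Gamma$ other than the centres therefore project to different points of the intersection of a line and a cubic. So $\deg\Gamma\leq d+1<2(d-1)$. Thus all the $\gamma_i$ coincide. This curve spans $\PP^d$ and has degree $d+1$, and (MS) applies.
\end{proof}

Order the classes in any way and write an edge as $(p,a,b,s,t)$. If $p$ is in $\gtrsim k^3$ edges then, projecting from $p$, the pairs $(ab,st)$ form a line system in $\PP^3(\RR)$, with $s$ marked. We call it the {\em link} of $p$.

\begin{theorem}\label{quintic}
Suppose that, for some ordering of the classes, every dense subset of a dense set $E$ has a link containing a claw. Then a genus one curve contains a dense subset of $E$.
\end{theorem}

\begin{proof}
We may assume that $E$ is thin. Let $\mu\gtrsim k$. We first show that the edges whose crossing occurs at a point on at least $\mu$ lines of the link are negligible.

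By (ST) each link has $\lesssim k$ such points. They correspond to a set $\mathcal M$ of $\lesssim k^2$ lines of $\PP^4$, each marked with its vertex $p$. If the edges in question are dense then, for $\gtrsim k^3$ faces $(p,a,b)$, we can choose a line of $\mathcal M$ through $p$ which meets $ab$ away from $a$ and $b$. This gives a line system in $\PP^4$, since the planes $pab$ are distinct. A solid containing $\gtrsim k^3$ of its crossings would contradict thinness, so Lemma~\ref{claw}(iii) gives a claw. Two lines $ab$ can meet only at a vertex, so the span of two of the lines $ab$ of the claw contains all its lines from $\mathcal M$. Thus a solid contains a face and $\gtrsim k$ vertices $p$, again a contradiction.

By hypothesis we can cover half of $E$ by disjoint claws, each with $\mu\gtrsim k$ lines $st$. If two of the three lines $ab$ of a claw meet, then all its lines $st$ pass through the common point. Such claws cover a negligible set, by the above. Any other claw lies on a smooth quadric, which contains $\mu$ of the points $s$ and only $O(k^2)$ crossings.

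Hence, for $\gtrsim k$ vertices $p$, the link has $\gtrsim k$ such quadrics. Two of them share $\gtrsim k$ points $s$, which lie on a curve of degree at most four. By Lemma~\ref{cone} we can shrink so that the class of $s$ lies on a curve of bounded degree. Do the same for $t$.

By Lemma~\ref{claw}(ii), the hypothesis now holds for every ordering in which these two classes play the roles of $a$ and $b$. So we can put each class in turn on a curve of bounded degree, and Lemma~\ref{onecurve} applies.
\end{proof}

\begin{lemma}\label{label}
Let $E$ be dense, with no dense subset on a genus one curve.
\begin{enumerate}
\item[(i)] A function on $E$ which is determined by $(p,a,b)$, and also by $(p,s,t)$, is determined by $p$ on a dense subset.
\item[(ii)] A function which is determined by each of the ten faces is constant on a dense subset.
\item[(iii)] If $y_i$ maps $A_i$ to an abelian group and $\sum y_i(a_i)$ is constant on $E$, then every $y_i(a_i)$ is constant on a dense subset.
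\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (i) fails, and take any dense subset. The values of the function split each link into pieces with no lines in common. For any $\sigma\gtrsim1$, a link has at most $2/\sigma$ pieces with more than $\sigma k^2$ lines. These carry a negligible set of edges, since otherwise we could keep one for each $p$. The other pieces have $\sum M_i^{3/2}\leq2\sqrt\sigma k^3$. For small $\sigma$, Lemma~\ref{claw}(i) and Theorem~\ref{quintic} give a contradiction.

For (ii), apply (i) with two choices of the class of $p$, and use Lemma~\ref{indep}. For (iii), by (i) we can make $y_1+y_2$ a function of $a_0$. Lemma~\ref{indep} then applies to $y_1$, and likewise to each $y_i$.
\end{proof}

From now on we represent vertices by vectors. Each edge satisfies a linear relation $\sum\alpha_ia_i=0$, unique up to a scalar, in which all $\alpha_i\neq0$.

\begin{lemma}\label{lift}
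Every dense set in a wild configuration has a dense subset whose edge relations span all the linear relations between its vertices.
\end{lemma}

\begin{proof}
Take a thin connected subset. If it does not have this property, then there is a function $\phi$ on its vertices which satisfies the edge relations and is not linear. The vectors $(a,\phi(a))$ span $\PP^5(\RR)$, and their links are line systems in $\PP^4(\RR)$.

By Theorem~\ref{quintic} some dense subset has no claws. So, by Lemma~\ref{claw}(iii), for $\gtrsim k$ vertices $p$ there is a hyperplane $W_p$ of $\PP^5$ containing $\gtrsim k^3$ edges through $p$. By thinness, $W_p$ is spanned by $\gtrsim k^5$ quintuples of vertices. Hence there are $\lesssim1$ different hyperplanes $W_p$, and one of them, $W$, contains a dense set.

By Lemma~\ref{face} and connectedness, the edges not in $W$ are negligible. Thus $\ll k$ vertices are outside $W$. Every vertex is then in an edge whose other four vertices lie in $W$, so it lies in $W$ itself. This is a contradiction.
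\end{proof}

\section{Valuations}

Throughout this section the configurations are dense and wild. A {\em realisation} over a field $F$ of characteristic zero represents the vertices by vectors of $F^5$, any four independent, so that the edges span distinct hyperplanes. The conclusions of Lemma~\ref{label} are combinatorial, so we can use them in any realisation.

Let $F$ have an absolute value, either archimedean or of the form $e^{-v}$ for a discrete valuation $v$ with ring $\cO$. In the archimedean case put $v(x)=\lfloor-\log|x|\rfloor$. The identities below then hold with bounded integer errors, which we make constant by shrinking. The field and the absolute value may vary with $k$.

\begin{lemma}\label{split}
Let $f$ be the face of an edge in three given classes, let $a$ be its vertex in a fourth, and let $\lambda_f$ be linear forms with $\lambda_f(a)\neq0$. After shrinking, there are a vector $r$ and a linear form $\theta$ such that on every edge
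$$
v(\lambda_f(a))=v(\lambda_f(r))+v(\theta(a)).
$$
In the discrete case, moreover, $|\lambda_f(a')|\leq|\lambda_f(r)\theta(a')|$ whenever $f$ and $a'$ belong to edges, not necessarily the same.
\end{lemma}

\begin{proof}
Take $m\lesssim1$ independent random vertices $r_j$ from the class of $a$. From the vectors $a/\lambda_f(a)$ and $r_j/\lambda_f(r_j)$ which are defined, choose a basis of their span with largest determinant, breaking ties at random. For fixed $f$ and random $a$, symmetry shows that $a$ is used with probability at most $5/m$.

Take $m$ large, and fix the sample and the basis by shrinking. Then $a=\sum\theta_j(a)r_j$, with at most five terms, where the $\theta_j$ are fixed linear forms and $|\theta_j(a)\lambda_f(r_j)|\leq|\lambda_f(a)|$. Shrink so that the term $j=1$ is always largest, and put $r=r_1$, $\theta=\theta_1$. This gives the identity.

On each edge $|\theta_j(a)/\theta_1(a)|\leq|\lambda_f(r_1)/\lambda_f(r_j)|$. Let $c_j$ be the value of the left side at a random vertex. The expected number of edges on which $c_j$ lies between the two sides is $\gtrsim k^4$, since each face is in $\gtrsim k$ edges. Shrinking in this way for each $j$ gives the inequality.
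\end{proof}

Fix a vector $o$ on none of the hyperplanes of the edges. Let $\ell_e$ be the linear form which vanishes on the edge $e$ and has $\ell_e(o)=1$.

\begin{lemma}\label{dual}
For any vector $z$, every dense set has a dense subset on which $v(\ell_e(z))$ is constant.
\end{lemma}

\begin{proof}
We may assume that $\ell_e(z)\neq0$. If $e=(f,s,t)$ then
$$
\ell_e(z)=\frac{\det(f,s,z)}{\det(f,s,o)}=\frac{\det(f,t,z)}{\det(f,t,o)}.
$$
By Lemma~\ref{split} we can write $v(\ell_e(z))=G(f)+H(s)=G'(f)+H'(t)$. Lemma~\ref{label}(i) makes $H(s)-H'(t)$ a function of one vertex of $f$, and Lemma~\ref{indep} then makes $H(s)$ constant. So $v(\ell_e(z))$ is determined by $f$. Repeat this for each type of face and use Lemma~\ref{label}(ii).
\end{proof}

A bar will denote reduction modulo the maximal ideal of $\cO$.

\begin{lemma}\label{gauge}
After shrinking, the vectors can be scaled so that $v(\alpha_i/\alpha_j)=O(1)$ on all edges. In the discrete case there are, moreover, coordinates $(x,y)\in F^4\times F$ in which all vertices are integral and, on each edge, any four of the vectors $\bar x(a_i)$ are independent.
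\end{lemma}

\begin{proof}
Take $\alpha_j=\pm\det(e\setminus a_j,o)$, and let $f_{ij}$ be the face omitting $a_i$ and $a_j$. By Lemma~\ref{split}, for all $i\neq j$,
\begin{equation}\label{alpha}
v(\alpha_j)=G_{ij}(f_{ij})+v(\theta_{ij}(a_i)).
\end{equation}
We first make $G_{ij}-G_{ji}$ constant. Let $\varepsilon\gtrsim1$ be small. By the uniform version of Lemma~\ref{dual}, for each $z$ there is a set $V(z)$ of $\lesssim1$ values which contains $v(\ell_e(z))$ for all but $\varepsilon k^4$ edges. There are $\gtrsim k^5$ pairs of distinct edges $e=(f,a_i,a_j)$ and $e'=(f,a_i',a_j')$, and for these
$$
\det(f,a_i,o)\,\ell_e(a_j')=\det(f,a_i,a_j')=-\det(f,a_j',o)\,\ell_{e'}(a_i)\neq0 .
$$
For all but $2\varepsilon k^5$ of the pairs, this confines $G_{ij}(f)-G_{ji}(f)$ to $\lesssim1$ values depending only on $a_i$ and $a_j'$. Fixing these two vertices, we find $\gtrsim k^3$ faces on which it is constant.

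Thus $v(\alpha_j/\alpha_i)=v(\theta_{ij}(a_i))-v(\theta_{ji}(a_j))+\mathrm{const}$. Sum this around each triangle $i,j,l$ and apply Lemma~\ref{label}(iii). Every $v(\theta_{ij}(a_i)/\theta_{il}(a_i))$ becomes constant, so we can scale the vectors to make every $v(\theta_{ij}(a_i))$ constant. Now each $v(\alpha_j/\alpha_i)$ is constant. By \eqref{alpha} and Lemma~\ref{label}(ii), we can make each $v(\alpha_j)$ constant. Finally, multiply each class by a scalar so that one edge satisfies $a_0'+\cdots+a_4'=0$. This proves the first statement.

In the discrete case use the basis $a_1',\ldots,a_4',o$, in which all the $\alpha_j$ are units. Let $a$ be a vertex of class $i\geq1$. The inequality of Lemma~\ref{split} gives $|\det(f_{ij}',a,o)|\leq1$ for all $j\neq i$. This says that $x_i(a)$ and all $x_i(a)-x_j(a)$ are integral. Since the $\alpha_j$ are units, $x(a_0)$ is integral too, and any four of the $\bar x(a_i)$ are independent. Rescale $y$ to be integral.
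\end{proof}

For the rest of this section $L=\log k$, and $v$ is discrete with residue field $\mathbb C$.

\begin{lemma}\label{cluster}
In the coordinates of Lemma~\ref{gauge}, there is no dense set on which all five projective points $\bar x(a_i)$ are constant.
\end{lemma}

\begin{proof}
Suppose that there is one, with $\delta k^4$ edges. Scaling by units, we may assume that all $\bar\alpha_i=1$. Put $\gamma=(\log k)^{-1/2}$ and $\beta=\frac45(1-\gamma)$. Choose $A_i'\subseteq A_i$ to maximise $N/P^\beta$, where $N$ is the number of edges in $\prod A_i'$ and $P=\prod|A_i'|$. With $k'=\max|A_i'|$ we have
$$
\delta P^{4/5}(k^5/P)^{4\gamma/5}\leq N\leq P/k'\leq P^{4/5}.
$$
So we have a dense configuration of size $k'=k^{1-o(1)}$, to which Lemma~\ref{label} applies by wildness.

Let $\ell$ be a linear form which vanishes on one of its edges and has maximum absolute value $1$ on its vertices. Give $a$ the label $\overline{\ell(a)}$. On each edge the labels sum to zero, and some class has more than one label. Let $f_i(y)$ be the proportion of $A_i'$ with label $y$. By maximality, at most $N\prod f_i(y_i)^\beta$ edges have labels $y_0,\ldots,y_4$. By Lemma~\ref{label}(iii), the edges with some $f_i(y_i)<\exp(-(\log k)^{1/4})$ are negligible. Hence
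$$
\sum_{y_0+\cdots+y_4=0}\ \prod_if_i(y_i)^{4/5}\geq1-o(1).
$$
The summand is the geometric mean of the five probability distributions $\prod_{i\neq j}f_i(y_i)$ on the solutions. These distributions are therefore within $o(1)$ of each other in total variation.

Embed the group generated by the labels in $\RR$. The characteristic functions satisfy $|\hat f_j|=\prod_{i\neq j}|\hat f_i|+o(1)$ uniformly. Their maximum $M$ is continuous, and $M(0)=1$ and $M\leq M^4+o(1)$. So $M=1-o(1)$ everywhere, and then $|\hat f_i|=1-o(1)$ for every $i$. Averaging $|\hat f_i|^2$ shows that $f_i$ has an atom of mass $1-q_i$, where $0<q=\max q_i=o(1)$.

These five atoms sum to zero, so no edge has exactly one label different from them. By maximality $1\leq(1-q)^\beta+10q^{2\beta}$, which is false.
\end{proof}

We consider $\cO$-lattices $\Lambda$ in $F^5$ up to scalars. Each vertex reduces to a projective point $\bar a$ modulo $\Lambda$, and the hyperplane of $e$ reduces to a hyperplane $H_e$. An edge is {\em transversal} if any four of its $\bar a_i$ are independent. A dense set is {\em good} for $\Lambda$ if its edges are transversal and $H_e$ is not constant on any dense subset.

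\begin{lemma}\label{good}
Every dense set has a subset which is good for some lattice.
\end{lemma}

\begin{proof}
Use the coordinates of Lemma~\ref{gauge}, and write the hyperplane of $e$ as $y=c(e)\cdot x$. Shrink so that, for each class, $\bar x$ lies in a subspace no proper subspace of which contains it for $\gtrsim k$ vertices. For any four classes the determinant is a non-zero multilinear form on these subspaces, so it vanishes on $\ll k^4$ quadruples.

Let there be $\delta k^4$ edges and put $\sigma=\delta/100$. Call a closed ball of $F^4$ large if it contains $\sigma^9k^4$ of the points $c(e)$. Let $P(e)$ be the smallest large ball around $c(e)$, and let $B(e)$ be the open ball of the same radius around $c(e)$. Distinct balls $B(e)$ are disjoint, and each contains fewer than $\sigma^9k^4$ points.

Suppose that, for half of the edges, $B(e)$ contains $\ll k^4$ points. Each $P(e)$ contains one of at most $\sigma^{-9}$ minimal large balls. Shrink so that this ball is fixed, and let $c$ be a point of it. By Lemma~\ref{dual} we can make $|c(e)-c|$, and hence $P(e)$, constant. Replace $y$ by $(y-c\cdot x)/\pi$, where $|\pi|$ is the radius of $P(e)$. The set is now good for $\cO^5$.

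Otherwise half of the edges lie in $\lesssim1$ balls $B=B(e)$. Let $m_i(B)$ be the number of vertices of class $i$ in the edges of $B$. A quadruple with independent vectors $\bar x$ belongs to at most one ball. So $\sum_B\prod_{i\neq j}m_i(B)\leq2k^4$ for each $j$.

It follows that the balls with $\max m_i\geq\sigma k$ and $\min m_i\leq\sigma^2k$ contain at most $10\sigma k^4$ edges. There are at most $2\sigma^{-8}$ balls with $\min m_i>\sigma^2k$, and they contain at most $2\sigma k^4$ edges. Discard both kinds. All but $10\sigma k^4$ of the remaining edges have each of their faces in $\sigma k$ remaining edges, and therefore in two different balls.

For such a face, the three vectors $\bar x$ are orthogonal to the reduced direction between the centres of the two balls. There are $\lesssim1$ such directions. So on a dense subset the spans of all ten faces are constant, and then so are the five points $\bar x(a_i)$. This contradicts Lemma~\ref{cluster}.
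\end{proof}

\begin{lemma}\label{spread}
None of the following holds on a dense subset of a good set.
\begin{enumerate}
\item[(i)] $H_e$ contains a fixed point.
\item[(ii)] $\bar a_i$ lies in a subspace of $H_e$ determined by three other vertices.
\item[(iii)] $\bar p,\bar s,\bar t$ lie in a hyperplane $W_p$ depending only on $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (i) or (ii) holds. Shrink so that the $H_e$ contain a fixed subspace $U$, possibly empty, of the largest possible dimension. Then $U\neq H_e$.

If $U$ is non-empty, shrink so that $\bar a_i\notin U$ for a fixed $i$. Since $H_e/U$ has vector dimension at most three, $\bar a_i$ lies in the span of $U$ and three other vertices. So in all cases we may assume (ii), with $\bar a_i\notin U$. Shrink so that class $i$ reduces into a subspace $U'$, no proper subspace of which receives $\gtrsim k$ of its vertices. Each face is in $\gtrsim k$ edges, so (ii) gives $U'\subseteq H_e$. This contradicts the choice of $U$.

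Now suppose that (iii) holds. By (ii) we may assume that $W_p\neq H_e$. The line $\bar a\bar b$ then meets $W_p$ in a point of $\langle\bar p,\bar s,\bar t\rangle$. Project $W_p$ from $\bar p$ to a plane. We obtain a point $z$, determined by $(p,a,b)$, on a line $m$, determined by $(p,s,t)$.

Colouring each plane at random with two colours, we may shrink so that, for each $p$, no $s$ has the same image as any $t$. By dyadic pigeonholing we may assume the following, up to factors of two. For each $p$ there are $N$ lines $m$, they carry equally many edges, and each contains the images of $\gamma_1k$ vertices $s$ and $\gamma_2k$ vertices $t$. Then $N\gamma_1\gamma_2=O(1)$, and $N\gg1$ by (ii).

The $\gtrsim k$ edges through $(p,a,b)$ have distinct vertices $s$ and distinct vertices $t$. So each $z$ is on $\gtrsim1/\min(\gamma_1,\gamma_2)\gtrsim\sqrt N$ lines. By (ST) there are $\lesssim N$ incident pairs $(z,m)$. Keeping the most popular point on each line leaves a dense set, on which $z$ is also determined by $(p,s,t)$. By Lemma~\ref{label}(i) we can make $z$ a function of $p$. But $\bar a\in\langle\bar p,z,\bar b\rangle$, which contradicts (ii).
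\end{proof}

\begin{theorem}\label{lattice}
For a connected set there is a lattice for which all but a negligible set of edges are transversal and, for each hyperplane $W$ of the reduction, the edges with a face in $W$ are negligible.
\end{theorem}

\begin{proof}
We claim that, for every partition into two dense sets, some lattice has a good set on each side. Applying Lemma~\ref{good} to each side in turn, we find sets which are good for lattices $\Lambda$ and $\Lambda'$ and which still have $\gtrsim k^5$ pairs sharing a face.

Suppose that $\Lambda\neq\Lambda'$. Write $\Lambda=\bigoplus\cO e_j$ and $\Lambda'=\bigoplus\pi^{-w_j}\cO e_j$, where $v(\pi)=1$, and choose a non-integer $w$ between $\min w_j$ and $\max w_j$. Every vector either reduces modulo $\Lambda$ into $U=\langle e_j:w_j>w\rangle$, or reduces modulo $\Lambda'$ into $U'=\langle e_j:w_j<w\rangle$. The vector dimensions of $U$ and $U'$ sum to five. So, for one of the lattices, a shared face has a vertex at a fixed point, two vertices in a fixed plane, or three in a fixed solid. This contradicts Lemma~\ref{spread} and proves the claim.

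Now let $\Lambda$ be any lattice which has a good set, and let $W$ be given. Take linear forms $\phi,\psi$, primitive for $\Lambda$, such that $\bar\phi$ defines $W$ and $\bar\psi$ vanishes at no vertex. An edge has a face in $W$ exactly when the median of the five numbers $|\phi(a_i)/\psi(a_i)|$ is less than $1$.

On a set which is good for a lattice $\Lambda_1$, Lemma~\ref{spread}(iii) shows that this median equals $\|\phi\|_{\Lambda_1}/\|\psi\|_{\Lambda_1}$, with negligible exceptions. Thus the edges with median $1$ are dense, and by the claim the other edges are negligible.

In particular, every dense set of transversal edges is good for $\Lambda$. If the other edges were dense, the proof of the claim would show that some of them are good for $\Lambda$, which is absurd.
\end{proof}

\section{Rigid sets}

Let $Y$ be a finite set containing a frame. Consider the complex variety of placements of $Y$ which fix the frame and in which dependent quintuples of $Y$ stay dependent. We call $Y$ {\em rigid} if it is an isolated point of this variety. This does not depend on the frame.

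Up to projective equivalence there are finitely many rigid sets of each size, and they have algebraic coordinates. The union of two rigid sets which share a frame is rigid, so the maximal rigid sets of vertices form a family of blocks.

\begin{theorem}\label{rigid}
Let $\delta>0$ and let $k$ be large. A wild configuration of size $k$ with $\delta k^4$ edges has a rigid set containing at least $k^{3.98}$ edges.
\end{theorem}

\begin{proof}
Take a sequence of counterexamples and let $L=\log k$. Pass to a thin connected set of edges. Its vertex set contains a frame and is not rigid, so it lies on a curve in its variety of placements. This gives a realisation in $V=F^5$, where $F$ is the function field of the curve. It specialises to the given points, and it has a non-constant projective invariant.

At each place $v$ of $F$ choose a lattice as in Theorem~\ref{lattice}, and let $\|\cdot\|_v$ be the corresponding norm. By Lemma~\ref{face}, we can use the standard lattice at all but finitely many places. We give quotients and exterior and symmetric powers the induced norms. For independent vectors put
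$$
h(\langle u_1,\ldots,u_j\rangle)=\sum_v\log\|u_1\wedge\cdots\wedge u_j\|_v,\qquad
\df_v(u_1,\ldots,u_j)=\log\frac{\prod\|u_i\|_v}{\|u_1\wedge\cdots\wedge u_j\|_v}.
$$
Multiply one of the norms by a constant so that $h(V)=0$, and let $h$ be the largest height $h(a)$ of a vertex.

For five independent vertices, $\sum_v\df_v=\sum h(a_i)$. So $\sum_v\df_v\leq5h$ for any independent vertices. Also $h>0$, since otherwise all these defects would vanish and the projective invariants would have no zeros or poles.

Put $g(e)=\sum_v\sum_j\df_v(e\setminus a_j)$. The numbers $|\alpha_j|_v\|a_j\|_v$ are proportional to $\exp(-\df_v(e\setminus a_j))$. The product formula gives
\begin{equation}\label{edgeheight}
|h(a_i)-h(a_j)|\leq g(e),\qquad \sum_v\log\max_j|\alpha_j|_v\|a_j\|_v\leq h(a_0)+g(e).
\end{equation}

{\em Step 1: there is no dense set on which $g(e)\gtrsim h$.} Let $\kappa_v(U;a,b)$ be the defect of the images of $a$ and $b$ in $V/U$. Then
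$$
\df_v(u_1,\ldots,u_4)=\sum_{i<j}\kappa_v(\langle u_1,\ldots,u_{i-1}\rangle;u_i,u_j).
$$
So suppose that $\sum_v\kappa_v(U;a,b)\geq\theta h$ on a dense set, where $\theta\gtrsim1$. Here $a,b$ are the vertices in two given classes, $T=\{p,q\}$ consists of those in two others, and $U$ is spanned by a given part of $T$.

Let $m\lesssim1$ be large. Let $t_v\geq0$ be greatest such that, for some subspace $\Pi$ of dimension at most three, at least $k/m$ vertices satisfy $\|b\bmod\Pi\|_v\leq e^{-t_v}\|b\|_v$. Any four of these have defect at least $t_v$. Averaging over all quadruples gives $\sum_vt_v\lesssim h$.

At each place $\kappa_v=0$ on all but a negligible set of edges. So the terms with $\kappa_v\leq t_v$, summed over all places and edges, contribute $\ll hk^4$. Replace them by zero and call the result $\kappa_v'$. Then $\sum_v\kappa_v'\geq\frac12\theta h$ on most of our edges. For given $T,a,v$, fewer than $k/m$ vertices $b$ have $\kappa_v'\neq0$.

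Choose a sample by including each $b$ with probability $m/k$. The expected value of $\max_b\kappa_v'$ over the sample is at least $\frac m{3k}\sum_b\kappa_v'$. Also $\sum_v\kappa'_v\leq5h$ for each $b$. Hence there is a sample of size at most $2m$ such that, on a dense set,
\begin{equation}\label{gain}
\sum_v\max_b\kappa_v(U;a,b)\geq\theta'mh .
\end{equation}
Here $\theta'\gtrsim1$ does not depend on $m$.

Put $D=\lceil4\sqrt m\rceil$ and $N=\binom{D+2}2\geq 8m$. Fix $T$, and suppose that the vertices $a$ satisfying \eqref{gain} do not project from $T$ into a plane curve of degree $D$. Then their $D$-th powers span $\mathrm{Sym}^D(V/\langle T\rangle)$. From the powers $b^D$ of the sample take a basis of their span, and extend it to a basis by at least $N/2$ powers $a^D$.

At each place we may subtract from each $a^D$ a multiple of any $b^D$ without changing the exterior product of the basis. We can so make its norm at most $\|a\|_v^D\exp(-\max_b\kappa_v)$. Summing over the places,
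$$
-\tfrac13ND\,h(\langle T\rangle)\leq NDh-\tfrac12N\theta'mh .
$$
Since $h(\langle T\rangle)\leq2h$, this is false for large $m$.

So these vertices do project into a curve of degree $D$, and the same holds after specialising to the given points. By thinness and Lemma~\ref{cone}, we can shrink so that in each link the vertices $a$ lie on a curve of degree $\lesssim1$. As $\kappa_v$ is symmetric, we can then do the same for $b$. Lemma~\ref{claw}(ii) and Theorem~\ref{quintic} now contradict wildness.

{\em Step 2: equalising the heights.} We claim that $\gtrsim k$ vertices have height greater than $h/17$. If not, a vertex $a$ of height $h$ is in $\gtrsim k^3$ edges whose other vertices have height at most $h/17$. Only $O(k^2)$ of their hyperplanes contain any one line, so four of them meet only in $a$. The exterior product of their equations gives $h(a)\leq16h/17$, a contradiction.

By Step 1, \eqref{edgeheight} and Lemma~\ref{indep}, we can now shrink so that $g(e)\leq G$ and every vertex has height $h_1+O(G)$, where $G\ll h\lesssim h_1$. Call the resulting set $E_1$.

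{\em Step 3: short relations.} We find a set of $\lesssim1$ {\em seeds}, and a dense subset of $E_1$ each of whose vertices can be expressed in terms of the seeds using $\lesssim1$ relations of edges of $E_1$.

Let each vertex of the current set be in at least $\eta k^3$ edges, $\eta\gtrsim1$. Take two classes, and let $X$ consist of one seed in their union. While $|X|\leq\eta k/2$, some face in the other three classes lies in at least $\eta|X|/2$ edges with exactly one vertex in $X$. Make its vertices seeds, and add the new vertices of these edges to $X$. After $O(\eta^{-1}\log k)$ steps $|X|>\eta k/2$. With one more face, $X$ has $\gtrsim k$ vertices in each of the two classes. Shrink so that the first class is contained in $X$, and repeat for each class.

Shrink once more by Lemma~\ref{lift}. Its conclusion also holds over $F$, since ranks do not increase under specialisation. Any relation $c$ between six of the remaining vertices is now a combination of $\lesssim1$ relations of edges of $E_1$. Indeed, $c$ is a combination of relations of remaining edges, and after substituting for the vertices in terms of the seeds, these relations span a space of dimension $\lesssim1$.

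Fix independent remaining vertices $u_1,\ldots,u_5$, and let $c$ be the relation $u=\sum c_iu_i$ for another remaining vertex $u$. It lies in the span $R$ of $r\lesssim1$ independent edge relations. Give a vector of coefficients $(\beta_a)$ the norm $\max_a|\beta_a|_v\|a\|_v$. By \eqref{edgeheight}, $R$ has height at most $r(h_1+O(G))$.

There are $r-1$ coordinates outside the support of $c$ onto which $R$ projects with kernel $\langle c\rangle$. Using the corresponding minor and the product formula, the height of $R$ is at least that of $c$ plus $(r-1)(h_1-O(G))$. Subtracting $h(u)$, we obtain
\begin{equation}\label{short}
\sum_v\log\max_i\big(1,\ |c_i|_v\|u_i\|_v/\|u\|_v\big)\lesssim G .
\end{equation}

On the other hand, $c_i=\xi_i(u)$, where $(\xi_i)$ is the dual basis. At each place some $i$ has $\|\xi_i\|_v\|u_i\|_v\geq\exp(\frac15\df_v(u_1,\ldots,u_5))$. By Theorem~\ref{lattice}, $|\xi_i(u)|_v=\|\xi_i\|_v\|u\|_v$ for $\gtrsim k$ of the remaining vertices $u$. The average of the left side of \eqref{short} over $u$ is therefore $\gtrsim\sum h(u_i)\gtrsim h$. This contradicts $G\ll h$.
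\end{proof}

\section{Sets defined over a number field}

In this section $L=2$, and $F$ is a fixed real number field.

\begin{lemma}\label{units}
Let $\Sigma$ be a fixed finite set of places of $F$, including the archimedean ones. There is no sequence of dense wild configurations in $\PP^4(F)$ whose edges are transversal for the standard lattice at every place outside $\Sigma$.
\end{lemma}

\begin{proof}
Enlarge $\Sigma$ so that the ring of $\Sigma$-integers is principal, and represent the vertices by primitive vectors. The ratios $\alpha_i/\alpha_j$ are then $\Sigma$-units. Apply Lemma~\ref{gauge} at each $v\in\Sigma$. On a dense set we have
$$
\log|\alpha_i/\alpha_j|_v=s_v(a_j)-s_v(a_i)+O(1)
$$
for some real functions $s_v$, with absolute values normalised for the product formula.

So $\sum_vs_v$ varies by $O(1)$ on each edge. By Lemma~\ref{indep} we may shrink, and subtract a constant, so that $\sum_vs_v(a)=O(1)$ for all $a$. By Dirichlet's unit theorem we can multiply each vector by a $\Sigma$-unit so that every $s_v(a)$ is $O(1)$.

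The ratios $\alpha_i/\alpha_j$ now lie in a fixed finite set, and we may shrink to make them constant. Two edges with the same $a_0,a_1,a_2$ then give $\alpha_3a_3+\alpha_4a_4=\alpha_3a_3'+\alpha_4a_4'$. So four vertices are coplanar.
\end{proof}

\begin{theorem}\label{number}
There is no sequence of dense wild configurations in $\PP^4(F)$.
\end{theorem}

\begin{proof}
Suppose that there is one, and write $n$ for the size. We will find pieces to which Lemma~\ref{units} applies.

{\em Step 1: a tree of balls.} Fix a prime $\mathfrak p$ of $F$, with local ring $\cO$ and residue field of order $q$. Take the coordinates of Lemma~\ref{gauge}, and shrink so that $\bar x$ is constant on each class. Four vertices from different classes then determine a unique $c\in\cO^4$ with $y=c\cdot x$ at all four. We identify an edge with this point.

For a ball $Z=c+\mathfrak p^j\cO^4$, the {\em vertices of $Z$} are those with $y\equiv c\cdot x \pmod{\mathfrak p^j}$. Let $m_i(Z)$ be their number in class $i$, and let $m(Z)=\max m_i(Z)$. These numbers will not change when we delete edges. Four vertices from different classes are vertices of $Z$ exactly when their point is in $Z$. Hence, for disjoint balls $Z\subseteq Z'$ having $j$ given vertices from different classes, and any set $I$ of $4-j$ other classes,
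\begin{equation}\label{volume}
\sum_Z\prod_{i\in I}m_i(Z)\leq m(Z')^{4-j}.
\end{equation}

Call $Z$ unbalanced if $m(Z)>R_0\min m_i(Z)$. By \eqref{volume}, the maximal unbalanced balls contain at most $5n^4/R_0$ edges.

Consider next a ball $Z$ which lies in no unbalanced ball, and whose parent $Z'$ has $m(Z')>qR_0^3m(Z)$. There are $q$ children of $Z'$ which have the same vertices as $Z$ in classes $1,2,3$, and they partition the vertices of $Z'$ in class $4$. One of them has $m_4>R_0^2m(Z)$. It is a maximal unbalanced ball, and it arises from at most $q$ balls $Z$. By \eqref{volume}, all these balls $Z$ contain at most $qn^4/R_0^2$ edges.

Take $R_0$ large and delete both sets of edges. There are now constants $\delta,R>0$ such that at least $\delta n^4$ edges remain, and every ball $Z$ containing an edge satisfies
\begin{equation}\label{balance}
m_i(Z)\geq m(Z')/R\qquad(0\leq i\leq4),
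\end{equation}
where $Z'$ is its parent, or $Z$ itself for the root. The maximal balls with $m(Z)\leq k$ which contain an edge form level $k$ of a hierarchy with constant $R^4$.

Choose $\delta'=\delta/(40R)$ and $M=\lceil8/\delta'^2\rceil$, then $\lambda$ small, and then $\varepsilon$ small. Finally choose constants $k_1<k_1^+<k_2<\cdots<k_J<k_J^+$, where $J>1/\varepsilon$, each sufficiently large in terms of the earlier choices. The $j$-th {\em window} consists of the balls which contain a part of level $k_j$ and lie in a part of level $k_j^+$.

{\em Step 2: choosing a window.} Call a face {\em sparse} in $Z$ if it is in at least one, but fewer than $\delta'm(Z)$, of the edges of $Z$. Examine the windows for $j=J,J-1,\ldots$ in turn. Consider the edges which lie in a ball of the window in which one of their faces is sparse. If there are more than $\varepsilon n^4$ of them, delete them and continue. Otherwise stop.

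For a given face, the maximal balls in which it causes deletions, over all the windows, are disjoint. By \eqref{volume} and \eqref{balance}, at most $10\delta'Rn^4=\frac14\delta n^4$ edges are deleted in all. We must stop at some window. Write $k$ and $k^+$ for its two levels.

Apply Lemma~\ref{wild} at level $k$, make each part thin, and use Theorem~\ref{rigid} repeatedly. We can thus assign all but $\varepsilon n^4$ edges to maximal rigid sets of vertices of their parts. In each part the assigned edges form a thin configuration, and each rigid set used receives at least $k^{3.98}$ edges. The other edges are not deleted. Call an edge {\em bad} if it is unassigned, or if it lies in a ball of the window in which one of its faces is sparse. There are at most $2\varepsilon n^4$ bad edges.

Call an assigned edge $e$ {\em regular} if, for each pair $T\subset e$,
\begin{enumerate}
\item[(a)] its rigid set receives at least $\lambda k^2$ edges containing $T$;
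\item[(b)] each ball $Z$ of the window containing $e$ has at most $\sqrt\varepsilon\,m(Z)^2$ bad edges containing $T$.
\end{enumerate}
Apply Lemma~\ref{level} to the rigid sets which receive fewer than $\sqrt\lambda k^4$ edges. Each part has at most $1/\sqrt\lambda$ other rigid sets, so (a) fails for $O(R^4\lambda^{1/8}n^4)$ edges. Considering, for each $T$, the maximal balls which violate (b), we see that (b) fails for at most $20\sqrt\varepsilon n^4$ edges. So at least $\frac12\delta n^4$ edges are regular.

Use a frame in each rigid set $Y$ to define coordinates, and let $\Lambda_v(Y)$ be the standard lattice at $v$ in these coordinates. There are finitely many rigid sets of size at most $5k$. So there is a finite set $\Sigma$, depending only on $k$ and $F$, such that for $v\notin\Sigma$ reduction modulo $\Lambda_v(Y)$ preserves the rank of every subset of $Y$. The {\em colour} of an edge assigned to $Y$ is the family $(\Lambda_v(Y))_{v\notin\Sigma}$, each lattice being taken up to scalars.

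{\em Step 3: there are few colours modulo a pair.} Fix a part $Z^+$ of level $k^+$ and a pair $T$. We claim that the colours of the regular edges of $Z^+$ containing $T$ have at most $M$ different images in $F^5/\langle T\rangle$.

A {\em test} consists of a place $v\notin\Sigma$ and two non-zero linear forms $\phi,\psi$ which vanish on $T$. Its value at a vertex $a$ is $|\phi(a)/\psi(a)|_v$, with any convention when this is undefined. Its value at $Y$ is $\|\phi\|/\|\psi\|$, where the norms are given by $\Lambda_v(Y)$. Different images of colours are distinguished by a test. So if the claim fails, there are $M+1$ regular edges, and a list of at most $M^2$ tests, whose joint value $u$ is different at all their rigid sets.

A test has the same value at $Y$ as at $a\in Y$, unless $a$ reduces into $\ker\bar\phi$ or $\ker\bar\psi$. If $T\subset Y$, the exceptional vertices lie in two solids through $T$, by the choice of $\Sigma$. By thinness, they occur as further vertices in only $O(k^{1.9})$ of the edges through $T$ assigned to $Y$. A part of level $k$ uses at most $k^{0.02}$ rigid sets. By \eqref{volume}, a ball $Z$ contains at most $R^2m(Z)^2/k^2$ such parts with an edge through $T$.

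Call an edge through $T$ {\em fine} if it is not bad and $u$ has the same value at its other three vertices as at its rigid set. Let $Z$ be a ball of the window containing one of our $M+1$ edges, and let $m=m(Z)$. By (b) and the previous paragraph, all but $2\sqrt\varepsilon m^2$ edges of $Z$ through $T$ are fine. Let $w(Z)m^2$ be the number of fine edges of $Z$ with a given value $u_0$. We show that
\begin{equation}\label{gap}
w(Z)=O(\sqrt\varepsilon)\qquad\text{or}\qquad w(Z)\geq\delta'^2/8 .
\end{equation}

Regard the edges of $Z$ through $T$ as a bipartite graph on two of the other classes. Both ends of a fine edge have degree at least $\delta'm$. First remove the edges which are not fine. Next remove all edges at the vertices which have lost more than half of their edges. Then remove all edges at the vertices which have now lost more than three quarters. In all, $O(\sqrt\varepsilon m^2)$ edges are removed. If an edge of value $u_0$ survives, then one of its ends is joined by fine edges to at least $\delta'm/4$ vertices, each of which is in at least $\delta'm/2$ fine edges. All these have value $u_0$, which proves \eqref{gap}.

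Let $u_0$ be the value at the rigid set of one of our edges, and follow the balls containing this edge upwards from level $k$. At the start $w\geq\lambda/2$, by (a). At each step $w$ decreases by a factor of at most $R^2$, by \eqref{balance}. Since $\varepsilon$ is small, the second alternative of \eqref{gap} holds throughout. So $M+1$ different values each have $w(Z^+)\geq\delta'^2/8$. This is impossible, and the claim is proved.

{\em Step 4: conclusion.} If three vertices $a,b,c$ have independent reductions modulo a lattice $\Lambda$, then
$$
\Lambda=(\Lambda+\langle a,b\rangle)\cap(\Lambda+\langle a,c\rangle)\cap(\Lambda+\langle b,c\rangle).
$$
Such a lattice is therefore determined up to a scalar by its three images up to scalars, since the scalars can be compared modulo $\langle a,b,c\rangle$. By Step 3, the regular edges of $Z^+$ through any face have at most $M^3$ colours.

By Lemma~\ref{wild}, some part $Z^+$ contains a wild set of at least $\frac14\delta R^{-4}(k^+)^4$ regular edges. If $x_i(k^+)^4$ of them have the $i$-th colour, then \eqref{LW} gives $\sum x_i^{3/4}\leq10M^3$. So some colour has $x_i\geq c$, where $c>0$ depends only on $\delta$ and $R$.

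In suitable coordinates the edges of this colour are transversal for the standard lattice at all places outside $\Sigma$. As $k^+$ is large in terms of $c$ and $\Sigma$, this contradicts Lemma~\ref{units}.
\end{proof}

\section{Structural theorems}

We first find one curve, and then deduce the full description.

\begin{theorem}[Weak structure theorem]\label{weak}
For $d\geq4$ and $\delta>0$ there is a $\lambda>0$ such that, for $n$ large, every configuration in $\PP^d(\RR)$ of size $n$ with $\delta n^d$ edges has $\lambda n^d$ edges on a genus one curve.
\end{theorem}

\begin{proof}
Take $L=2$, and suppose that in a sequence of such configurations every genus one curve contains $o(n^d)$ edges.

Let $d=4$. Take the hierarchy of Lemma~\ref{cut} and a large fixed level $k$. By Lemma~\ref{wild} and Theorem~\ref{rigid}, we can assign half of the edges to rigid sets of vertices of their parts, each receiving at least $k^{3.98}$ edges.

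Let $F$ be the field generated by the coordinates, with respect to their frames, of all real rigid sets of at most $5k$ points. It is a number field, independent of $n$. Each of our rigid sets lies in a projective image of $\PP^4(F)$. Two different images share no frame, so they cut out a family of blocks. By Lemma~\ref{up}, one of them contains a dense set of edges. By Lemma~\ref{wild} this has a dense wild subset, which contradicts Theorem~\ref{number}.

For $d>4$ we use induction. Projecting from a vertex $p$ gives a dense configuration in $\PP^{d-1}(\RR)$. So $\gtrsim n$ vertices of any given other class project into a curve of degree $d$. By Lemma~\ref{cone}, we can shrink so that this class lies on a curve of bounded degree. Do this for each class, and apply Lemma~\ref{onecurve}.
\end{proof}

\begin{theorem}[Full structure theorem]\label{full}
For $d\geq4$ and $\varepsilon>0$ there is an $N$ with the following property. Let $\cS$ be a set of $n\geq N$ points of $\PP^d(\RR)$ in general position. Then there are at most $N$ hyperplanes and genus one curves such that all but $\varepsilon n^d$ of the $d$-subsets of $\cS$ which span a non-ordinary hyperplane are contained in one of them.
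\end{theorem}

\begin{proof}
Projection from $d-2$ points of $\cS$ is injective on the other points. By (ST), the hyperplanes with between $r$ and $n/r$ points therefore contain $O(n^d/r)$ of the $d$-subsets. Fix $r$ so that this is at most $\frac12\varepsilon n^d$.

List all hyperplanes with more than $n/r$ points, and all genus one curves with at least $\lambda n$ points, where $\lambda$ is chosen below. Any two of them share $O_d(1)$ points of $\cS$, so the list has bounded length.

If the list does not suffice, then there are at least $\frac12\varepsilon r^{-d}n^d$ non-ordinary hyperplanes, each containing a $d$-subset which lies on no listed curve. In each of them choose such a subset and one more point. A random partition of $\cS$ into $d+1$ classes turns $\delta n^d$ of these sets into the edges of a configuration, where $\delta>0$ depends only on $d$ and $\varepsilon$. Take $\lambda$ from Theorem~\ref{weak}. The curve given by that theorem is on the list and contains an edge, a contradiction.
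\end{proof}

\begin{theorem}\label{sharp}
Fix $d\geq4$ and $0<x\leq1$. Let $\cS$ be a set of $n$ points of $\PP^d(\RR)$ in general position, at most $xn$ on any hyperplane or genus one curve. Then $\cS$ spans at least
$$
(1-\Phi_d(x)-o(1))\binom nd
$$
ordinary hyperplanes, and this is best possible. In particular, a set in general position with at most $(1-\delta)\binom nd$ ordinary hyperplanes has at least $(\delta^{1/(d-1)}-o(1))n$ points on a hyperplane or a genus one curve.
\end{theorem}

\begin{proof}
Let the members of the list in Theorem~\ref{full} contain $x_in$ points. Then $x_i\leq x$ and $\sum x_i\leq1+o(1)$. So they contain at most $(\Phi_d(x)+o(1))\binom nd$ of the $d$-subsets. The bound is attained by the first example of Section 2, since $\Phi_d$ is continuous.
\end{proof}

The smooth points of a genus one curve form a group, in which $d+1$ points are a hyperplane section exactly when their sum is a certain constant \cite[Section 3]{LS}.

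\begin{theorem}\label{few}
Fix $d\geq4$. Let $\cS$ be a large set of $n$ points of $\PP^d(\RR)$ in general position, with at most $Kn^{d-1}$ ordinary hyperplanes. Then all but $O_d(K)$ points of $\cS$ lie on a hyperplane or on a genus one curve. If $K=o(n)$ then there are at most $((d-1)!+o(1))K$ exceptions, and in the second case $\cS$ differs in $O_d(K+1)$ points from a coset of a finite subgroup.
\end{theorem}

\begin{proof}
A sequence of counterexamples to the first statement would have $K=o(n)$, so we assume this. By Theorem~\ref{sharp}, a hyperplane or genus one curve $X$ contains all but $m=o(n)$ points. Let $w\in\cS\setminus X$, and consider the hyperplanes spanned by $w$ and $d-1$ points of $\cS\cap X$. Each meets $\cS\cap X$ in at most $d+1$ points, so $O(mn^{d-2})$ of them contain another point of $\cS\setminus X$.

If $X$ is a hyperplane, none of them contains another point of $\cS\cap X$. If $X$ is a curve then projection from $w$ is birational on $X$, because its image has degree at least $d-1>(d+1)/2$. Projection of a non-planar curve of bounded degree from one of its points is birational, with $O(1)$ exceptions \cite[Lemma 2.2]{LS}. So, for all but $o(n^{d-3})$ choices of $d-3$ points of $\cS\cap X$, projection from these points and $w$ maps $X$ onto a plane quartic. By (RSZ), only $o(n^{d-1})$ of our hyperplanes contain another point of $\cS\cap X$.

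Hence there are at least $(1-o(1))mn^{d-1}/(d-1)!$ ordinary hyperplanes, which gives the bound on $m$. The constant is best possible, by the second example of Section 2.

Finally, let $A$ be the set of points of $\cS$ which are smooth points of the curve $X$. All but $O((K+1)n^{d-1})$ of the $d$-subsets of $A$ span a hyperplane which meets $A$ again. Fixing $d-2$ suitable points, we find a $c$ such that $a+b\in c-A$ for all but $O((K+1)n)$ pairs $a,b\in A$. By \cite[Proposition A.5]{GT}, a set of size $n-O(K+1)$ with this property differs in $O(K+1)$ elements from a coset.
\end{proof}

\section{Comments and questions}

Theorem~\ref{full} is false in the plane. In a square grid, a positive proportion of the pairs lie on lines with exactly three points, while no cubic contains more than $O(\sqrt n)$ points. Our proof uses the absence of four coplanar points throughout, and it does not cover $d=3$.

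The dimension is fixed in all our results, whereas the conjecture in \cite{BJ} also allows $d$ to grow with $n$. We have not treated that case.

The proof gives no explicit bound for $N$ in Theorem~\ref{full}. It would be interesting to know whether, for some $\eta>0$, a set in general position with $n^{d-\eta}$ non-ordinary hyperplanes must have polynomially many points on a genus one curve. Constant density is essential to our argument in Section 7 and in the proof of Theorem~\ref{weak}.

\end{document}
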